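# A short proof that the second nodal line of an unbounded domain can miss the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freitas and Krejčiřík showed that the second Dirichlet nodal line of an unbounded, simply connected planar domain need not touch the boundary. We prove their theorem, in both of its cases, for two explicit domains. The proof deletes a thin strip around the axis of symmetry and reflects each remaining half of a function onto a fixed rectangle. The resulting inequality shows at once that the second eigenvalue exists, that it is simple, and that its eigenfunction is odd.

## 1. Introduction

The *nodal line* of a Dirichlet eigenfunction $u$ on a domain $\Omega\subset\mathbb R^2$ is the closure of $\{p\in\Omega:u(p)=0\}$. Payne's conjecture [11], in its usual form, says that the nodal line of a second eigenfunction touches $\partial\Omega$.

For bounded domains, Payne [12] proved this when the domain is symmetric about a line and convex in the perpendicular direction. Melas [10] and Alessandrini [1] proved it for convex domains. A recent preprint of Chen, Long and Zhang [2] treats all bounded simply connected domains. The conjecture fails for some domains with holes [8, 7].

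Freitas and Krejčiřík showed that boundedness is essential. In their theorem, a set is *convex in a direction* if every line in that direction meets it in an interval or not at all.

**Theorem** (Freitas–Krejčiřík [6]). *There is a simply connected unbounded planar domain $\Omega$, convex and symmetric with respect to two orthogonal directions, for which the nodal line of a second eigenfunction does not touch $\partial\Omega$. It can be chosen of either of the following types.*

*(i) The distance from the nodal line to $\partial\Omega$ is positive, and the spectrum is not purely discrete.*

*(ii) The spectrum is purely discrete, and the distance from the nodal line to $\partial\Omega$ is zero.*

**The known proof.** The only proof I have found in the literature is the original one; see [9] for a recent survey of the subject. It attaches an infinite tube of width at most $2\varepsilon$ along an axis of a doubly symmetric convex domain, and lets $\varepsilon\to0$. Even when the starting domain is a rectangle, it uses:

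1. a separate lower bound for the essential spectrum;
2. Daners' convergence theorem for varying domains [4], once for the domain and once for a half of it;
3. Courant's nodal domain theorem, to reduce to three possible nodal patterns;
4. an adaptation to unbounded domains of the argument of Payne [12] and Damascelli [3], to exclude a closed nodal line.

**What is new.** We replace all four ingredients by one elementary inequality, the Lemma below. There is no limit of domains, no classification of nodal patterns and no use of boundary regularity. The examples are explicit:

$$
\Omega=D\cup\{(x,y):|x|<\varepsilon h(y)\},\qquad D=(-1,1)\times(-\tfrac12,\tfrac12),\qquad \varepsilon=\tfrac1{100},
\tag{1}
$$

with $h(y)=1$ for (i) and $h(y)=e^{-|y|}$ for (ii). Section 2 is the complete proof. Section 3 observes that the same proof covers the whole family of domains in [6], with an explicit bound on $\varepsilon$.

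The shape of the examples and the use of parity come from [6]. Cutting along $x=\pm\varepsilon$, as we do, is a form of classical Neumann bracketing.

**Conventions and textbook facts.** Functions are real, and functions in $H_0^1$ are extended by zero. We write $\|\cdot\|$ for the $L^2$ norm. *Even* and *odd* refer to the variable $x$. Besides Rellich's compactness theorem on a rectangle, we use two facts about the Dirichlet Laplacian on an open set $G$; see [5] and [13, Chapter XIII].

**(A) Min–max.** Let $\lambda_k(G)$ be the infimum, over $k$-dimensional subspaces of $H_0^1(G)$, of the maximum of the Rayleigh quotient $\|\nabla u\|^2/\|u\|^2$ on the subspace. These numbers do not increase when $G$ grows. Those below the essential spectrum are exactly the eigenvalues below it, counted with multiplicity. Any others equal the bottom of the essential spectrum. The spectrum is purely discrete if and only if the embedding $H_0^1(G)\subset L^2(G)$ is compact.

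**(B) Ground states.** If $G$ is connected and the Rayleigh quotient has a minimiser, then the minimiser is unique up to a constant factor and has no zero in $G$.

## 2. Proof of the theorem

Let $\Omega$ be either of the domains (1). It contains the $y$-axis, and

$$(x,y)\in\Omega,\quad |s|\le1,\quad |t|\le 1\qquad\Longrightarrow\qquad(sx,ty)\in\Omega .$$

So $\Omega$ is unbounded, symmetric in both axes and convex in both coordinate directions. It is also star-shaped, hence simply connected.

### Step 1. The inequality

The eigenfunctions of the rectangle $D$ are

$$\sin\frac{m\pi(x+1)}2\,\sin n\pi\big(y+\tfrac12\big),\qquad m,n\ge1,$$

with eigenvalues $\pi^2(m^2/4+n^2)$. They are even for odd $m$, and odd for even $m$. Let $\varphi$ be the first one. The second eigenvalue is $\lambda=2\pi^2$, while the second eigenvalue among even functions is $\mu=13\pi^2/4$. Thus

$$\|v\|^2\le\frac1\mu\|\nabla v\|^2\qquad\text{for all even }v\in H_0^1(D)\text{ with }v\perp\varphi. \tag{2}$$

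Since $\mu>30$, $\lambda<20$ and $\frac1{30}+\frac1{100}<\frac1{20}$, we have

$$\Lambda:=\Big(\frac1\mu+\varepsilon\Big)^{-1}>\lambda. \tag{3}$$

For $u\in H_0^1(\Omega)$, define two even functions

$$u_+(x,y)=u(|x|+\varepsilon,\,y),\qquad u_-(x,y)=u(-|x|-\varepsilon,\,y).$$

They satisfy

$$\|u_\pm\|^2=2\int_{\pm x>\varepsilon}u^2,\qquad \|\nabla u_\pm\|^2=2\int_{\pm x>\varepsilon}|\nabla u|^2. \tag{4}$$

Both belong to $H_0^1(D)$. Indeed, if the point $(\pm(|x|+\varepsilon),y)$ lies in $\Omega$, then it lies in $D$, and hence so does $(x,y)$. So for $u\in C_c^\infty(\Omega)$ the functions $u_\pm$ are Lipschitz with compact support in $D$. The general case follows from (4) by density.

**Lemma.** *If $u\in H_0^1(\Omega)$ and both $u_+$ and $u_-$ are orthogonal to $\varphi$, then $\|\nabla u\|^2\ge\Lambda\|u\|^2$.*

*Proof.* By (2) and (4),

$$\int_{|x|>\varepsilon}u^2\le\frac1\mu\|\nabla u\|^2 .$$

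Any $f\in H_0^1(-w,w)$ satisfies $2|f(x)|\le\int|f'|$. By Cauchy–Schwarz,

$$f(x)^2\le\frac w2\int_{-w}^w (f')^2. \tag{5}$$

Since $\Omega\subset\{|x|<1\}$, we may apply (5) with $w=1$ to $u(\cdot,y)$ for almost every $y$. Integrating over $|x|<\varepsilon$ and $y\in\mathbb R$ gives

$$\int_{|x|<\varepsilon}u^2\le\varepsilon\|\nabla u\|^2.$$

Add the two estimates. ∎

### Step 2. The nodal line is the $y$-axis

*The second eigenvalue exists and is simple.* Every three-dimensional subspace of $H_0^1(\Omega)$ contains a nonzero function satisfying the two linear conditions of the Lemma. Together with (3) and $D\subset\Omega$, this gives

$$\lambda_2(\Omega)\le\lambda<\Lambda\le\lambda_3(\Omega).$$

By (A), $\lambda_1(\Omega)$ and $\lambda_2(\Omega)$ are eigenvalues below any essential spectrum. By (B) they are distinct, so both are simple. Their eigenfunctions $\psi_1$ and $\psi_2$ are therefore each even or odd. Since $\psi_1$ has no zero, it is even.

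*The second eigenfunction is odd.* For even $u$ we have $u_+=u_-$, so the two conditions of the Lemma coincide. If $\psi_2$ were even, some nonzero $u\in\operatorname{span}(\psi_1,\psi_2)$ would satisfy this single condition. Then

$$\Lambda\|u\|^2\le\|\nabla u\|^2\le\lambda_2(\Omega)\|u\|^2\le\lambda\|u\|^2,$$

contradicting (3). So $\psi_2$ is odd, and it vanishes on the $y$-axis.

*It has no other zero.* Odd functions are orthogonal to $\psi_1$, so $\psi_2$ minimises the Rayleigh quotient among the odd functions in $H_0^1(\Omega)$. These are the odd extensions of the functions in $H_0^1(\Omega^+)$, where $\Omega^+=\Omega\cap\{x>0\}$. Hence $\psi_2$ restricts to a ground state of the connected set $\Omega^+$, and by (B) it has no zero there.

The nodal line of $\psi_2$ is thus exactly the $y$-axis. This line lies in the open set $\Omega$, so it does not touch $\partial\Omega$.

### Step 3. The two types

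**(i)** Let $h=1$. The distance from the $y$-axis to $\partial\Omega$ is $\varepsilon$. The strip $\{|x|<\varepsilon\}$ carries infinitely many translates of one bump function with disjoint supports. So the embedding $H_0^1(\Omega)\subset L^2(\Omega)$ is not compact, and the spectrum is not purely discrete.

**(ii)** Let $h(y)=e^{-|y|}$. The points $(\varepsilon e^{-y},y)$ with $y>1$ lie on $\partial\Omega$, so the distance from the $y$-axis to $\partial\Omega$ is zero. For $T>1$, integrating (5) with $w=e^{-T}$ gives

$$\int_{|y|>T}u^2\le e^{-2T}\|\nabla u\|^2\qquad\text{for all }u\in H_0^1(\Omega).$$

So the embedding $H_0^1(\Omega)\subset L^2(\Omega)$ is the norm limit, as $T\to\infty$, of the maps $u\mapsto u\mathbf 1_{\{|y|<T\}}$. These maps are compact by Rellich's theorem on $(-1,1)\times(-T,T)$. Hence the embedding is compact, and the spectrum is purely discrete.

This completes the proof of the theorem. ∎

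## 3. Other starting domains

This section is not needed for the theorem. It records that the argument does not depend on the choice of a rectangle.

**Proposition.** *Let $D\subset\{|x|<a\}$ be a bounded planar domain such that $(sx,y)\in D$ whenever $(x,y)\in D$ and $|s|\le1$. Let $\lambda=\lambda_2(D)$, and let $\mu$ be the second Dirichlet eigenvalue of $D$ among even functions. Suppose that*

$$0<\varepsilon<\frac1a\Big(\frac1\lambda-\frac1\mu\Big).$$

*Let $\Omega$ be any domain, symmetric in the $y$-axis, with $D\subset\Omega\subset D\cup\{|x|<\varepsilon\}$. Then $\lambda_2(\Omega)$ is a simple eigenvalue below any essential spectrum, and the zero set of its eigenfunction in $\Omega$ is $\Omega\cap\{x=0\}$.*

*Proof.* Rescale so that $a=1$. Then (2) holds by the definition of $\mu$, and (3) holds by hypothesis. Integrating (5) shows that $\lambda\ge1$, so $\varepsilon<1$ and $\Omega\subset\{|x|<1\}$.

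The set $\Omega^+$ is connected. To see this, join two of its points by a path in $\Omega$, fold the path by $(x,y)\mapsto(|x|,y)$, and shift it slightly to the right. Short horizontal segments then join its ends to the two given points.

Steps 1 and 2 now apply without change from the definition of $u_\pm$ onwards. ∎

In [6] the starting domain is convex and doubly symmetric, and its second eigenvalue is simple with an odd eigenfunction. Then $\mu\ge\lambda_3(D)>\lambda$. The Proposition therefore recovers the general construction of [6], with an explicit threshold for $\varepsilon$ that does not depend on the profile of the tube.
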